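\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}

\title[Complete stickiness by counting]{A counting proof of the complete
stickiness of nonlocal minimal surfaces for small values of $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
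Bucur, Lombardini and Valdinoci proved that, if $s$ is small and the exterior
data occupies less than half of the space at infinity, then an $s$-minimal set
in a bounded connected $C^2$ domain is either empty or topologically dense
there. We give a short and elementary proof of this classification, which shows
moreover that the set is always empty. The argument compares energies directly,
by counting points along arithmetic progressions. It uses neither the
Euler--Lagrange equation nor any regularity or density estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note is about the minimizers of the $s$-fractional perimeter when
$s\in(0,1)$ is close to zero. We
\begin{itemize}
\item give a new proof of their classification, which is the main theorem on
this regime in Lombardini's thesis \cite[Theorem 3.1.4]{Thesis} and was published
as \cite[Theorem 1.4]{BLV};
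\item show that the ``dense'' alternative in that classification never occurs.
\end{itemize}

We write $\Co E:=\R^n\setminus E$ and $\varpi_n:=\Ha^{n-1}(\Sn)$, for $n\ge1$.
Following \cite{CRS}, the $s$-perimeter of $E$ in an open set $\Omega$ is
\[
\Per_s(E,\Omega):=\Ll_s(E\cap\Omega,\Co E)+\Ll_s(\Omega\setminus E,E\setminus\Omega),
\qquad\text{where}\quad
\Ll_s(A,B):=\int_A\int_B\frac{dx\,dy}{|x-y|^{n+s}},
\]
and $\Per_s(E):=\Ll_s(E,\Co E)$. Given $E_0\subseteq\Co\Omega$, a set $E$ with
$E\setminus\Omega=E_0$ is \emph{$s$-minimal in $\Omega$ with exterior data $E_0$}
if $\Per_s(E,\Omega)$ is finite and least among all such sets. As $s\to0^+$ the
problem is governed by the contribution of $E_0$ from infinity, introduced in
\cite{DFPV}. We use its upper version
\[
\overline\alpha(E_0):=\limsup_{s\to0^+}a_s(E_0),\qquad\text{where}\quad
a_s(E_0):=s\int_{\Co B_1}\frac{\chi_{E_0}(y)}{|y|^{n+s}}\,dy .
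\]
For a half-space this equals $\varpi_n/2$.

Dipierro, Savin and Valdinoci \cite[Theorem 1.3]{DSV} found that, for small $s$,
the $s$-minimal set in a disk with a quadrant as exterior data is empty in the
disk. The classification of \cite{BLV,Thesis} extends this example to all data
with $\overline\alpha(E_0)<\varpi_n/2$.

\subsection{Statements of the main results}

A set $E$ is called \emph{$\delta$-dense} in $\Omega$ if $|E\cap B_\delta(x)|>0$
whenever $B_\delta(x)\Subset\Omega$. Put
\[
\beta:=\frac{\varpi_n-2\overline\alpha(E_0)}{4},\qquad
\delta_s:=\Big(\frac{\varpi_n+\beta}{\varpi_n+2\beta}\Big)^{1/s},
\]
and let $s_0=s_0(E_0,\Omega)\in(0,\frac12]$ be the threshold of
\cite[Theorem 1.2]{BLV}. The values of $\delta_s$ and $s_0$ play no role in our
proof. The classification reads as follows.

\begin{theorem}[\cite{BLV,Thesis}; proof in Section \ref{sec:class}]\label{thm:class}
Let $\Omega\subseteq\R^n$ be bounded, open and connected, with $C^2$ boundary,
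and let $E_0\subseteq\Co\Omega$ satisfy $\overline\alpha(E_0)<\varpi_n/2$. Below,
$s$-minimality is meant in $\Omega$ and with exterior data $E_0$.
\begin{itemize}
\item[A)] For some $s_1=s_1(E_0,\Omega)\in(0,s_0]$, every $s$-minimal set $E$
with $s<s_1$ satisfies
\[
\text{\rm(A.1)}\ \ E\cap\Omega=\emptyset\qquad\text{or}\qquad
\text{\rm(A.2)}\ \ E\text{ is $\delta_s$-dense in }\Omega .
\]
\item[B)] One of the following holds.
\begin{itemize}
\item[(B.1)] For some $\tilde s=\tilde s(E_0,\Omega)\in(0,1)$, every $s$-minimal
set $E$ with $s<\tilde s$ satisfies $E\cap\Omega=\emptyset$.
\item[(B.2)] There are $\delta_k\searrow0$, $s_k\searrow0$ and $s_k$-minimal sets
$E_k$ such that $\partial E_k$ meets every ball $B_{\delta_k}(x)\Subset\Omega$.
\end{itemize}
\end{itemize}
\end{theorem}

We obtain it from a stronger statement, according to which (A.1) and (B.1) always
hold.

\begin{theorem}[Proof in Section \ref{sec:gap}]\label{thm:gap}
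Let $\Omega\subseteq\R^n$ be a bounded set which is a union of open balls of the
same radius $r>0$. Let $E_0\subseteq\Co\Omega$ and suppose that
\[
0<\lambda<\varpi_n-2\overline\alpha(E_0).
\]
Then there exists $\tilde s=\tilde s(E_0,\Omega,\lambda)\in(0,\frac14]$ such
that, for all $s\in(0,\tilde s)$ and all sets $E$ with
$E\setminus\Omega\subseteq E_0$, we have $\Per_s(E\setminus\Omega,\Omega)<\infty$
and
\begin{equation}\label{eq:gap}
\Per_s(E,\Omega)\ \ge\ \Per_s(E\setminus\Omega,\Omega)+\frac{\lambda}{s}\,|E\cap\Omega| .
\end{equation}
In particular, for these $s$, the only $s$-minimal set in $\Omega$ with exterior
data $E_0$ is $E_0$ itself.
\end{theorem}

The same estimate gives information in domains with no regularity at all.

\begin{corollary}[Proof in Section \ref{sec:rough}]\label{cor:rough}
Let $\Omega\subseteq\R^n$ be any bounded open set, let $E_0\subseteq\Co\Omega$
satisfy $\overline\alpha(E_0)<\varpi_n/2$, and let $r>0$. There exists $\sigma>0$
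such that, if $s<\sigma$ and $E$ is $s$-minimal in $\Omega$ with exterior data
$E_0$, then $|E\cap B|=0$ for every ball $B\subseteq\Omega$ of radius $r$.
\end{corollary}

Some hypothesis on $\Omega$ is needed in Theorems \ref{thm:class} and
\ref{thm:gap}: Example \ref{ex:cube} shows that their conclusions fail in a cube.

\medskip

The proof of Theorem \ref{thm:class} in \cite{BLV,Thesis} bounds the fractional
mean curvature from below at points with an exterior tangent ball. It produces
such a point by sliding a ball through $\Omega$, and then contradicts the
viscosity Euler--Lagrange equation of \cite{CRS}. Part B) requires in addition an
asymptotic density estimate, \cite[Theorem 1.5]{BLV}. The sliding has to start
from a ball that misses $E$, which is why the dense alternative appears. That
alternative is excluded in \cite[Theorem 1.7]{BLV} when $E_0$ misses a
neighborhood of some point of $\partial\Omega$, with the help of the regularity
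theory for a nonlocal obstacle problem; see \cite[Proposition B.1]{BDLV} for a
version that is uniform over the subsets of $E_0$. The recent paper \cite{BL}
still records the dichotomy for data surrounding $\Omega$, and \cite{DPPP}
studies the limit $s\to0^+$ by $\Gamma$-convergence. To the best of our
knowledge, the dense alternative had not been excluded in general.

Our proof compares $E$ with $E\setminus\Omega$. For $A:=E\cap\Omega$, the
difference of the two energies is $\Per_s(A)-2\Ll_s(A,E\setminus\Omega)$. Distant
pairs of points contribute at least about
$(\varpi_n-2\overline\alpha(E_0))|A|/s$ to this difference. We show that nearby
pairs can take away at most $C|A|$, with $C$ independent of $s$ and $A$.

The model for the latter bound is the inequality $\Per_s(A)\ge2\Ll_s(A,\Co H)$
for bounded subsets $A$ of a half-space $H$. It expresses the minimality of
half-spaces \cite{CRS} and corresponds to the case $p=1$ of the sharp Hardy
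inequality of Frank and Seiringer \cite{FS}; see \cite{BSZ} for a geometric
approach to such inequalities. The idea of handling a general domain by
restricting a fractional energy to lines is due to Loss and Sloane \cite{LS}.
Here we restrict it further, to arithmetic progressions. We do not use the
results of these papers in the proofs of Theorems \ref{thm:class} and
\ref{thm:gap}.

Section \ref{sec:count} contains the two lemmas that we need, and Section
\ref{sec:proofs} the proofs of the two theorems. Section \ref{sec:rough} is a
complement on irregular domains.

\subsection{Definitions, known facts and notations}\label{sec:known}

All sets are measurable and are identified up to null sets. As in
\cite{BLV,Thesis}, $\partial E$ is the measure theoretic boundary. Thus
$E\cap\Omega=\emptyset$ means $|E\cap\Omega|=0$, and in that case
$\partial E\cap\Omega=\emptyset$.

The only known fact needed for Theorem \ref{thm:class} is the uniform interior
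ball condition (see \cite[Section 14.6]{GT}). If $\Omega$ is bounded and open,
with $C^2$ boundary and outer normal $\nu_\Omega$, then there is $r>0$ such that
$B_r(p-r\nu_\Omega(p))\subseteq\Omega$ for all $p\in\partial\Omega$. It follows
that
\begin{equation}\label{eq:balls}
\Omega\text{ is a union of open balls of radius }r .
\end{equation}
Indeed, let $x\in\Omega$ be at distance $d$ from $\partial\Omega$. If $d\ge r$,
then $B_r(x)\subseteq\Omega$. If $d<r$ and $p$ is a nearest boundary point, then
$x=p-d\,\nu_\Omega(p)\in B_r(p-r\nu_\Omega(p))$.

\section{Counting along arithmetic progressions}\label{sec:count}

Let $\Omega\subseteq\R^n$ be bounded and open. For $x\in\Omega$ and
$h\in\R^n\setminus\{0\}$, take the longest string of consecutive points of the
progression $x+\Z h$ which contains $x$ and lies in $\Omega$. We denote the
number of its points by
\[
N(x,h)\in\{1,2,\dots\}.
\]
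The sets $\{N\ge k\}$ are open, so $N$ is a Borel function.

\begin{lemma}\label{lem:count}
For every $A\subseteq\Omega$ and every $h\ne0$,
\begin{equation}\label{eq:count}
\big|\{x\in A: x+h\notin\Omega\}\big|+\big|\{x\in A: x-h\notin\Omega\}\big|
\le\big|\{x\in A: x+h\notin A\}\big|+\int_A\frac{dx}{N(x,h)} .
\end{equation}
\end{lemma}

\begin{proof}
The translates by $\Z h$ of the slab $S:=\{p: 0\le p\cdot h<|h|^2\}$ partition
$\R^n$. Hence
\[
\int_{\R^n}f\,dx=\int_S\sum_{j\in\Z}f(p+jh)\,dp\qquad\text{for every measurable }f\ge0,
\]
and it is enough to prove \eqref{eq:count} on each progression $p+\Z h$, with
the counting measure in place of the Lebesgue measure.

The points of $A$ on the progression form finitely many maximal strings of
consecutive points. Consider one such string. Its last point contributes $1$ to
the first term on the right of \eqref{eq:count}. On the left, only its last point
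can count in the first term and only its first point in the second, so the
string contributes at most $2$. If it contributes exactly $2$, then both points
adjacent to the string lie outside $\Omega$. In that case $N(\,\cdot\,,h)$
equals the number of points of the string at each of them, so the string
contributes a further $1$ to the last term. Summing over the strings gives
\eqref{eq:count}.
\end{proof}

The shape of the domain enters only through the next estimate. The constant
\[
\kappa_n:=\int_{\Sn}|\theta_1|^{-1/2}\,d\Ha^{n-1}(\theta)
\]
is finite, because $1/2<1$.

\begin{lemma}\label{lem:chord}
Suppose that $x\in B_r(z)\subseteq\Omega$. Then, for all $R\ge1$ and
$s\in(0,\frac14]$,
\[
\int_{B_R}\frac{dh}{N(x,h)\,|h|^{n+s}}\le4\kappa_n\sqrt{R/r}.
\]
\end{lemma}

\begin{proof}
Write $x=z+\varrho\nu$ and $h=t\theta$, with $0\le\varrho<r$, $t>0$ and
$\nu,\theta\in\Sn$. The line $x+\R\theta$ meets $B_r(z)$ in a chord containing
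$x$, of length
\[
2\sqrt{r^2-\varrho^2\big(1-(\theta\cdot\nu)^2\big)}\ \ge\ 2r|\theta\cdot\nu| .
\]
The two points adjacent to the string that defines $N=N(x,h)$ lie outside
$\Omega$, on opposite sides of $x$. The chord therefore lies between them, and
$2r|\theta\cdot\nu|\le(N+1)t\le2Nt$. Since $N\ge1$, we get
\[
\frac1N\le\frac1{\sqrt N}\le\Big(\frac{t}{r|\theta\cdot\nu|}\Big)^{1/2}.
\]
In polar coordinates, the integral is then at most
\[
\frac{\kappa_n}{\sqrt r}\int_0^Rt^{-1/2-s}\,dt
=\frac{\kappa_n}{\sqrt r}\,\frac{R^{1/2-s}}{1/2-s}\le4\kappa_n\sqrt{R/r}.
\qedhere
\]
\end{proof}

\section{Classification of $s$-minimal sets for small $s$}\label{sec:proofs}

\subsection{The energy gap (Theorem \ref{thm:gap})}\label{sec:gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Choose $\eps>0$ with $\varpi_n-2(1+\eps)^{n+1}\overline\alpha(E_0)>\lambda$. Then
fix $R\ge1$ so large that
\begin{equation}\label{eq:R}
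x+h\notin\Omega\quad\text{and}\quad1\le|x+h|\le(1+\eps)|h|
\qquad\text{for all }x\in\Omega,\ |h|\ge R,
\end{equation}
and let $C:=4\kappa_n\sqrt{R/r}$. By the choice of $\eps$, there is
$\tilde s\in(0,\frac14]$ such that
\begin{equation}\label{eq:stilde}
\varpi_nR^{-s}-2(1+\eps)^{n+1}a_s(E_0)-Cs\ge\lambda
\qquad\text{for all }s\in(0,\tilde s).
\end{equation}
Fix such an $s$, and set $A:=E\cap\Omega$ and $F:=E\setminus\Omega\subseteq E_0$.
Substituting $y=x\pm h$ in the definition of $\Ll_s$, we have
\begin{align*}
\Per_s(A)&=\int_{\R^n}\big|\{x\in A:x+h\notin A\}\big|\,\frac{dh}{|h|^{n+s}}
=:I_{\rm near}+I_{\rm far},\\
2\Ll_s(A,F)&=\int_{\R^n}\Big(\big|\{x\in A:x+h\in F\}\big|
+\big|\{x\in A:x-h\in F\}\big|\Big)\frac{dh}{|h|^{n+s}}
=:J_{\rm near}+J_{\rm far},
\end{align*}
where ``near'' refers to $|h|<R$ and ``far'' to $|h|\ge R$. Since
$F\subseteq\Co\Omega$, Lemmas \ref{lem:count} and \ref{lem:chord} give
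\[
J_{\rm near}\le I_{\rm near}+C|A| .
\]
By \eqref{eq:R} and the inclusion $F\subseteq E_0$, the far terms satisfy
\[
I_{\rm far}=\frac{\varpi_nR^{-s}}{s}\,|A|,\qquad
J_{\rm far}=2\int_A\int_{\Co B_R}\frac{\chi_F(x+h)}{|h|^{n+s}}\,dh\,dx
\le\frac{2(1+\eps)^{n+1}a_s(E_0)}{s}\,|A| .
\]
Together with \eqref{eq:stilde}, these three relations yield
\begin{equation}\label{eq:key}
\Per_s(A)\ge2\Ll_s(A,F)+\frac\lambda s\,|A| .
\end{equation}

To pass from \eqref{eq:key} to \eqref{eq:gap} we need $\Ll_s(\Omega,F)$ to be
finite. For $A=\Omega$, inequality \eqref{eq:count} reduces to
$|\{x\in\Omega:x-h\notin\Omega\}|\le\int_\Omega N(x,h)^{-1}dx$. Hence, by Lemma
\ref{lem:chord},
\[
\Per_s(F,\Omega)=\Ll_s(\Omega,F)\le\Per_s(\Omega)
\le\Big(C+\frac{\varpi_nR^{-s}}{s}\Big)|\Omega|<\infty .
\]
As $\Per_s(A)=\Ll_s(A,\Co E)+\Ll_s(A,F)$, we may cancel the finite quantity
$\Ll_s(A,F)$ once in \eqref{eq:key}, and find
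\[
\Ll_s(A,\Co E)\ge\Ll_s(A,F)+\frac\lambda s\,|A| .
\]
Adding $\Ll_s(\Omega\setminus A,F)$ to both sides gives \eqref{eq:gap}. Finally,
when $E\setminus\Omega=E_0$, inequality \eqref{eq:gap} says that $E$ has strictly
larger $s$-perimeter in $\Omega$ than $E_0$, unless $|E\cap\Omega|=0$.
\end{proof}

\subsection{The classification (Theorem \ref{thm:class})}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{eq:balls} we can apply Theorem \ref{thm:gap}, say with $\lambda=2\beta$.
So every $s$-minimal set with $s<\tilde s$ is empty in $\Omega$. This is (B.1),
and it gives (A.1) with $s_1:=\min\{s_0,\tilde s\}$.
\end{proof}

\begin{remark}
Alternative (B.2) is impossible, since $\partial E_k\cap\Omega=\emptyset$ as soon
as $s_k<\tilde s$. The connectedness of $\Omega$ was not used. We have also
recovered \cite[Theorem 1.7]{BLV}, without its assumption that $E_0$ does not
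surround $\Omega$.
\end{remark}

\begin{remark}
If instead $\liminf_{s\to0^+}a_s(E_0)>\varpi_n/2$, then
$\overline\alpha(\Co E_0\setminus\Omega)<\varpi_n/2$. Passing to complements in
Theorem \ref{thm:gap}, we see that for small $s$ the only $s$-minimal set is
$E_0\cup\Omega$.
\end{remark}

\section{Domains without regularity (Corollary \ref{cor:rough})}\label{sec:rough}

\begin{proof}[Proof of Corollary \ref{cor:rough}]
Let $U$ be the union of the open balls of radius $r$ contained in $\Omega$. We
may assume that $U$ is not empty. Let $G:=(E_0\cup\Omega)\setminus U$. Since
$|a_s(G)-a_s(E_0)|\le s|\Omega|$, we have
$\overline\alpha(G)=\overline\alpha(E_0)<\varpi_n/2$. Let $\sigma$ be the
threshold given by Theorem \ref{thm:gap} for $U$, $G$ and $\lambda=2\beta$.

Let $s<\sigma$ and let $E$ be $s$-minimal in $\Omega$ with exterior data $E_0$.
The difference $\Per_s(E,\Omega)-\Per_s(E,U)$ is finite and involves only pairs
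of points outside $U$. Comparing $E$ with $E\setminus U$, we thus obtain
$\Per_s(E,U)\le\Per_s(E\setminus U,U)$. As $E\setminus U\subseteq G$, inequality
\eqref{eq:gap} in $U$ forces $|E\cap U|=0$.
\end{proof}

\begin{remark}
Corollary \ref{cor:rough} also implies the density estimate
\cite[Theorem 1.5]{BLV}. Indeed, $|\Omega\setminus U|\to0$ as $r\to0$, while
$\min_{x\in\overline\Omega}|\Omega\cap B_\delta(x)|>0$ for each $\delta>0$.
Hence, given $\delta>0$ and $\gamma\in(0,1)$, for small $s$ every $s$-minimal set
$E$ satisfies
\[
\big|(\Omega\cap B_\delta(x))\setminus E\big|\ge\gamma\,\big|\Omega\cap B_\delta(x)\big|
\qquad\text{for all }x\in\overline\Omega .
\]
\end{remark}

We end by showing that Lipschitz regularity of $\Omega$ is not enough in Theorems
\ref{thm:class} and \ref{thm:gap}.

\begin{example}[The cube]\label{ex:cube}
Let $n\ge2$, $Q:=(0,1)^n$ and $E_0:=(-1,2)^n\setminus Q$, so that
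$\overline\alpha(E_0)=0$. We claim that $E_0$ is not $s$-minimal in $Q$ for any
$s\in(0,1)$.

Let $K:=(0,\infty)^n$ and $K':=(-\infty,1)^n$. These cones are exchanged by the
reflection through the center of $Q$, and $K\cap K'=Q$. Therefore
\[
2\Ll_s(Q,\Co K)=\Ll_s(Q,\Co K)+\Ll_s(Q,\Co K')
=\Per_s(Q)+\Ll_s(Q,\Co K\cap\Co K')>\Per_s(Q),
\]
because $\Per_s(Q)<\infty$ and $\Co K\cap\Co K'\supseteq\{y_1<0,\ y_2>1\}$. For
$t\in(0,1)$, scaling gives
\[
\Per_s(E_0\cup tQ,Q)-\Per_s(E_0,Q)=\Per_s(tQ)-2\Ll_s(tQ,E_0)
=t^{n-s}\big(\Per_s(Q)-2\Ll_s(Q,t^{-1}E_0)\big).
\]
The set $t^{-1}E_0$ contains $(-1/t,2/t)^n\setminus K$, which increases to
$\Co K$ as $t\searrow0$. By monotone convergence the right-hand side is negative
for small $t$, and the claim follows.

In a bounded Lipschitz domain, $s$-minimal sets exist for all exterior data
\cite[Theorem 3.2]{CRS}. By the claim, those with data $E_0$ are never empty in
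$Q$. By Corollary \ref{cor:rough}, for small $s$ they miss the ball inscribed in
$Q$. So all four alternatives of Theorem \ref{thm:class} fail.
\end{example}

\end{document}
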